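\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cP{\mathcal P}

\begin{document}
\title[Large sets with no polynomial differences]{Large sets with no intersective polynomial differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every large $k$ we construct an intersective polynomial $h\in\Z[x]$ of degree $k$, with no repeated roots, such that $\{1,\ldots,N\}$ has a subset of size $\gg_h N^{1-\varepsilon_k}$ with no difference of the form $h(n)$, where $\varepsilon_k=(\frac12+o(1))k^{-3/2}\sqrt{\log k}$. The best power saving in the Furstenberg--S\'ark\"ozy theorem for polynomials of degree $k$ is therefore smaller, by a power of $k$, than the value $1/k$ suggested by the greedy algorithm. We also show that the set of residues behind the construction gives the best possible order of magnitude, over a wide range of moduli.
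\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How large can a subset of $\{1,\ldots,N\}$ be, if no two distinct elements differ by a value $h(n)$, $n\in\N$, of a given polynomial $h\in\Z[x]$? Call the maximum size $D(h,N)$. Answering a question of Lov\'asz, Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy} proved that $D(x^2,N)=o(N)$. Kamae and Mend\`es France \cite{KMF} showed that the nonconstant polynomials with $D(h,N)=o(N)$ are exactly the following ones.

\begin{defn}[Intersective polynomial]
We say that $h\in\Z[x]$ is \emph{intersective} if it has a root modulo every positive integer.
\end{defn}

There has been a long series of upper bounds. After work of Lucier \cite{Lucier} and Rice \cite{Rice}, Arala \cite{Arala} extended the bound of Bloom and Maynard \cite{BM} for squares, proving that
$$D(h,N)\ll_h N(\log N)^{-c\log\log\log N}$$
for every intersective $h$ of degree $k$, with $c>0$ depending only on $k$. Green and Sawhney \cite{GS} then obtained $D(x^2,N)\ll N\exp(-c\sqrt{\log N})$. Their method was extended to intersective polynomials in \cite{Adajar}, and their bound was sharpened by Fan and Lott \cite{FL}. Most recently, preprints of OpenAI \cite{OA1,OA2} give a power saving,
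\begin{equation}\label{power}
D(h,N)\ll_h N^{1-c},
\end{equation}
again with $c>0$ depending only on $k$.

With the shape of the bound settled, the remaining question is the size of the exponent. Let $c(h)$ be the supremum of those $c$ for which \eqref{power} holds, and let $c_k$ be the infimum of $c(h)$ over the intersective polynomials of degree $k$. Since $h$ has $O_h(N^{1/k})$ values in $[-N,N]$, the greedy algorithm gives $c(h)\leq1/k$. Ruzsa \cite[Theorem 2]{Ruzsa} improved on this for monomials by restricting digits. He showed that if $M>1$ is squarefree, and no two distinct elements of $R\subseteq\Z/M\Z$ differ by a $k$th power, then
\begin{equation}\label{ruzsa}
c(x^k)\leq\frac1k\cdot\frac{\log(M/|R|)}{\log M}.
\end{equation}
For example, if $M=2k+1$ is prime, this gives $c(x^k)\ll1/(k\log k)$. Younis \cite{Younis} extended the construction to a wide class of polynomials. For squares it was refined by Lewko \cite{Lewko} and by Krachun \cite{Krachun}, who proved $c(x^2)<1/4$. To our knowledge, no construction in the literature gives an exponent below $k^{-1-o(1)}$, and one might guess that this is the size of $c_k$.

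We show that it is not.

\begin{thm}\label{main}
For every sufficiently large $k$ there is an intersective polynomial $h\in\Z[x]$ of degree $k$ such that, for all $N\geq1$,
$$D(h,N)\gg_h N^{1-\varepsilon_k},\qquad\text{where}\quad\varepsilon_k=\left(\frac12+o(1)\right)\frac{\sqrt{\log k}}{k^{3/2}}.$$
In particular $c_k\leq k^{-3/2+o(1)}$. The polynomial $h$ can be chosen to have no repeated complex roots, and to permute the residue classes modulo $q$ whenever $q$ has no prime factor larger than $\sqrt k$.
\end{thm}

Two obstacles stand in the way of such a bound. The first is to make the ratio in \eqref{ruzsa} polynomially small. If $p-1$ divides $k$ for each of the $K$ primes $p$ dividing $M$, then the $k$th powers modulo $M$ are vectors of zeros and ones. One linear condition then excludes all the nonzero ones, at a cost of little more than a factor $K$ in density. (Krachun's construction also gains by treating ordered structures at several primes together.) However, a single exponent $k$ admits only $k^{o(1)}$ such primes. We use the fact, which also underlies the auxiliary polynomials of \cite{Lucier,Rice,Arala}, that an intersective polynomial may have different roots, of different multiplicities, at different primes. Giving each prime $p$ its own root of multiplicity $p-1$ lets us use all the odd primes up to about $\sqrt{k\log k}$.

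The second obstacle is that digit constructions need repeated roots. Near a simple $p$-adic root, the values of a polynomial fill a whole neighbourhood of $0$, so no digit is restricted. We therefore add a quadratic to our polynomial, which makes all the roots simple. This is done in such a way that, once $h(n)$ is divisible by a fairly small power of $2$, the original polynomial can be recovered from $h(n)$ by division with remainder.

The exponent $3/2$ does not come from a poor choice of primes or residues. Near a $p$-adic root of multiplicity $m$, the first nonzero digit of a polynomial is a fixed unit times an $m$th power. After a dilation, the digit construction therefore needs a set $R$ as in the next theorem, and it gives the exponent on the right of \eqref{ruzsa}.

\begin{thm}\label{sharp}
There is an absolute constant $c>0$ such that the following holds for all large $k$. Let $h\in\Z[x]$ have degree $k$, and let $M$ be a squarefree positive integer whose prime factors are at most $\exp(k^{1/3})$. For each prime $p\mid M$, let $m_p$ be the multiplicity of some root of $h$ in $\Z_p$. Suppose that no two distinct elements of $R\subseteq\Z/M\Z$ have a difference which is an $m_p$th power modulo $p$ for every $p\mid M$. Then
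$$|R|\leq M^{1-c\sqrt{(\log k)/k}}.$$
\end{thm}

These results fall short of determining the order of $c_k$. Theorem \ref{sharp} limits one type of construction and is not an upper bound for $D(h,N)$. We also obtain nothing new for squares. We leave open whether $c_k=k^{-3/2+o(1)}$.

\section{Notation and conventions}

We write $\N=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$. A set $A\subseteq\Z$ is \emph{$h$-free} if $a-b\notin h(\N)$ for all distinct $a,b\in A$. The $p$-adic integers are denoted by $\Z_p$ and the $p$-adic valuation by $v_p$, and $e(x)=e^{2\pi ix}$. Zero counts as an $m$th power. For squarefree $M$ we identify $\Z/M\Z$ with $\prod_{p\mid M}\Z/p\Z$.

The \emph{density} of a periodic set of integers is the proportion of one period that it occupies. If $B$ is periodic with density $\beta$, then averaging over translates gives an integer $s$ with
\begin{equation}\label{average}
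|(B+s)\cap[N]|\geq\beta N.
\end{equation}
This holds however large the period is compared with $N$.

Except in \S\ref{upper}, $\cP$ is a set of $K\geq2$ odd primes and $M$ is their product. The set $\cP$ will be chosen at the end of the proof. Terms $o(1)$ refer to the limit $k\to\infty$, and implied constants are absolute unless a subscript says otherwise.

\section{The polynomials}

\subsection{Construction of the auxiliary polynomial}

We first build a polynomial whose first nonzero digit in base $p$ is always $1$, for every $p\in\cP$.

\begin{defn}[Auxiliary polynomial]
Set
$$\ell(x)=1+Mx,\qquad \ell_p(x)=1+\frac{2M}{p}x\quad(p\in\cP),\qquad g(x)=\prod_{p\in\cP}\ell_p(x)^{p-1}.$$
\end{defn}

\begin{defn}
A positive integer $w$ is \emph{regular} if there are integers $j_p\geq0$ such that
$$w\equiv p^{(p-1)j_p}\pmod{p^{(p-1)j_p+1}}\qquad\text{for all }p\in\cP.$$
The $j_p$ are determined by $w$. The \emph{level} of $w$ is $\min_{p\in\cP}j_p$.
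\end{defn}

\begin{prop}\label{regular}
Let $a\geq0$ be an integer. Then $\ell(n)^ag(n)$ is regular for every $n\in\N$. For each $J\geq0$, those $n$ for which it has level at least $J$ lie in a single residue class modulo $M^J$.
\end{prop}

\begin{proof}
Fix $p\in\cP$ and write $\ell_p(n)=p^{j_p}u$ with $p\nmid u$. By Fermat's little theorem, $u^{p-1}\equiv1\pmod p$. The numbers $\ell(n)$ and $\ell_{p'}(n)$, for $p'\neq p$, are also $1$ modulo $p$. Hence $\ell(n)^ag(n)$ is $p^{(p-1)j_p}$ times an integer congruent to $1$ modulo $p$, as required.

The level is at least $J$ exactly when $p^J\mid\ell_p(n)$ for every $p\in\cP$. Since $p\nmid2M/p$, each of these conditions determines $n$ modulo $p^J$. The Chinese Remainder Theorem finishes the proof.
\end{proof}

\subsection{Removing the repeated roots}

We now define the polynomial of Theorem \ref{main}. Property (iv) below is what will let us recover the auxiliary polynomial in \S\ref{end}.

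\begin{prop}\label{poly}
Let $a\geq2$ be an integer. There is a positive multiple $t$ of $2M$ such that
\begin{equation}\label{hdef}
h(x)=t\,\ell(x)^ag(x)+\ell(x)(1+2x)
\end{equation}
has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It has non-negative coefficients and degree $k=a+\sum_{p\in\cP}(p-1)$.
\item It has no repeated complex roots.
\item It is intersective, and it permutes $\Z/q\Z$ whenever every prime factor of $q$ divides $2M$.
\item For every $n\in\N$ we have $v_2(h(n))=v_2(\ell(n))$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is clear. Write
$$h=\ell\cdot u,\qquad u(x)=1+2x+tG(x),\qquad G=\ell^{a-1}g.$$
Since $t$ is even, $u(n)$ is always odd, which gives (iv).

For (ii), note that $u(-1/M)=1-2/M\neq0$, so $u$ and $\ell$ have no common root. If $z$ is a repeated root of $u$, then
$$tG(z)=-(1+2z)\qquad\text{and}\qquad tG'(z)=-2.$$
Thus $z$ is a root of $(1+2x)G'-2G$. This polynomial does not depend on $t$, and it is nonzero because $\deg G\geq2$. Since $t=-2/G'(z)$, only finitely many values of $t$ allow a repeated root. We choose any other positive multiple of $2M$.

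For (iii), the reduction of $h$ is $1+x$ modulo $2$, and $1+2x$ modulo each $p\in\cP$. So if $p\mid 2M$ and $x,y$ are distinct integers, then $(h(x)-h(y))/(x-y)$ is an integer prime to $p$. It follows that $h$ is injective, and hence bijective, on $\Z/p^j\Z$ for every $j$. In particular it has a root there. If $p\nmid2M$, then the factor $\ell$ has a root modulo $p^j$. Both claims now follow from the Chinese Remainder Theorem.
\end{proof}

\section{Sets of residues}

\subsection{A large set}

The first nonzero digits in Proposition \ref{regular} lead us to avoid differences whose coordinates are all $0$ or $1$. This can be done very cheaply, by the familiar device of fixing the sum of the coordinates.

\begin{lemma}\label{residues}
There is a set $R\subseteq\prod_{p\in\cP}\Z/p\Z$, no two distinct elements of which differ by a vector in $\{0,1\}^{\cP}$, whose density $\delta=|R|/M$ satisfies
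$$\delta\geq\frac1{K+1}\prod_{p\in\cP}\left(1-\frac1p\right).$$
\end{lemma}

\begin{proof}
Divide the integer vectors $(r_p)$ with $0\leq r_p\leq p-2$ into classes according to $\sum_pr_p$ modulo $K+1$. Let $R$ be a largest class. Suppose that $r,r'\in R$ and $r'_p\equiv r_p+e_p\pmod p$ for all $p$, with $e_p\in\{0,1\}$. Both sides lie between $0$ and $p-1$, so $r'_p=r_p+e_p$. Hence $K+1$ divides $\sum_pe_p$. This sum lies between $0$ and $K$, so $r=r'$.
\end{proof}

\begin{remark}
This already has a consequence for monomials. Let $\cP$ consist of the odd primes with $p-1\mid k$, and suppose there are $K\geq2$ of them. Then $\delta\geq(K+1)^{-2}$ and $M\geq(K+1)!\geq(K+1)^{K/2}$, so \eqref{ruzsa} gives $c(x^k)\leq4/(kK)$. Adleman, Pomerance and Rumely \cite{APR} proved that, for some $c>0$, one has $K\geq k^{c/\log\log k}$ for infinitely many $k$. For these $k$ we obtain $c(x^k)\ll k^{-1-c/\log\log k}$.
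\end{remark}

\subsection{An upper bound}\label{upper}

We now prove Theorem \ref{sharp}, which is not needed for Theorem \ref{main}. We use the following case of a theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}: there is an absolute $\eta>0$ such that, for every large prime $p$ and every subgroup $H\leq(\Z/p\Z)^\times$ with $|H|\geq p^{1/12}$,
\begin{equation}\label{bgk}
\left|\sum_{x\in H}e\left(\frac{bx}p\right)\right|\leq p^{-\eta}|H|\qquad\text{whenever }p\nmid b.
\end{equation}

\begin{lemma}\label{cycle}
Let $k$ be large, let $1\leq m\leq k$, and let $p$ be a prime with $p-1\nmid m$. Then $0$ is a sum of $L$ nonzero $m$th powers modulo $p$, for some $L$ with $2\leq L\leq k^{1/10}$.
\end{lemma}

\begin{proof}
The nonzero $m$th powers form a group $H$ of order $s=(p-1)/\gcd(m,p-1)\geq2$. Its elements sum to $0$, so we are done if $s\leq k^{1/10}$. Otherwise $p$ is large and $p\leq ks+1\leq s^{12}$, so \eqref{bgk} applies. By orthogonality, the number of $L$-tuples from $H$ with sum $0$ is at least
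$$\frac{s^L}p\left(1-p^{1-\eta L}\right).$$
This is positive for any fixed $L>1/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\delta=|R|/M>0$. Write $M=M_1M_2$, where $M_1$ is the product of the primes $p\mid M$ with $p-1\mid m_p$. By fixing the most popular residue modulo the other factor, we obtain for $i=1,2$ a set $R_i\subseteq\Z/M_i\Z$ of density at least $\delta$ with the same property as $R$. It suffices to show that
\begin{equation}\label{goal}
\log(1/\delta)\gg\sqrt{\frac{\log k}k}\,\log M_i\qquad(i=1,2),
\end{equation}
and for this we may assume $M_i>1$.

We begin with $M_1$, which has $K$ prime factors, say. Roots of different multiplicities belong to different irreducible factors of $h$ over $\mathbb Q$. Hence the distinct values $m$ taken by the $m_p$ have sum at most $k$. Put $T=\sqrt{k\log k}$. There are $O(T/\log T)$ primes with $p-1\leq T$, and each $m$ has at most $m/T$ divisors exceeding $T$. Therefore
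\begin{equation}\label{count}
K\ll\frac T{\log T}+\frac kT\ll\sqrt{\frac k{\log k}}.
\end{equation}
Consider the $K+1$ vectors of the form $(1,\ldots,1,0,\ldots,0)$ in $\Z/M_1\Z$. Any two of them, taken in a suitable order, differ by a vector of zeros and ones. So each translate of this collection meets $R_1$ at most once, and $\delta\leq1/(K+1)$. Every prime factor of $M_1$ is at most $k+1$, whence
$$\frac{\log(1/\delta)}{\log M_1}\geq\frac{\log(K+1)}{K\log(k+1)}.$$
The right side decreases with $K$, so \eqref{count} gives \eqref{goal} for $i=1$.

For $M_2$ we use the rank argument known from the Sperner capacity of directed cycles (see \cite{CFGLS,Alon}). For each $p\mid M_2$, take a shortest nonempty sequence of nonzero $m_p$th powers with sum $0$. By Lemma \ref{cycle}, its length $L_p$ satisfies $2\leq L_p\leq k^{1/10}$. By minimality, its partial sums define an injection $\phi_p:\Z/L_p\Z\to\Z/p\Z$, and $\phi_p(j+1)-\phi_p(j)$ is always an $m_p$th power. Let $\phi$ be the product of these maps. By averaging, there is $b\in\Z/M_2\Z$ for which
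$$U=\Big\{j\in\prod_{p\mid M_2}\Z/L_p\Z:\phi(j)+b\in R_2\Big\}$$
has at least $\delta\prod_pL_p$ elements. No two distinct elements of $U$ differ by a vector of zeros and ones.

Let $S_p$ be the cyclic shift matrix of order $L_p$, and let $C=\bigotimes_p(I-S_p)$. The diagonal entries of $C$ equal $1$, and its $(j,j')$ entry vanishes unless $j'-j$ is a vector of zeros and ones. So the principal submatrix indexed by $U$ is the identity, and
$$|U|\leq\operatorname{rank}C=\prod_{p\mid M_2}(L_p-1).$$
Since $\log p\leq k^{1/3}$ for every $p\mid M_2$, we conclude that
$$\log(1/\delta)\geq\sum_{p\mid M_2}\frac1{L_p}\geq k^{-1/10-1/3}\log M_2.$$
As $1/10+1/3<1/2$, this proves \eqref{goal} for $i=2$.
\end{proof}

\section{The digit construction}

From now on $R$ and $\delta$ are as in Lemma \ref{residues}. We follow Ruzsa's method, except that the spacing between the restricted digits depends on the prime.

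\begin{lemma}\label{digits}
For every integer $J\geq0$ there is a set $S_J\subseteq\Z$ with an odd period and with density $\delta^J$, no two elements of which differ by a regular integer of level less than $J$.
\end{lemma}

\begin{proof}
For $x\in\Z$ and $j\geq0$, define the vector of digits
$$d_j(x)=\left(\left\lfloor\frac x{p^{(p-1)j}}\right\rfloor\bmod p\right)_{p\in\cP},$$
and set
$$S_J=\{x\in\Z:d_j(x)\in R\text{ for all }0\leq j<J\}.$$
This set has the odd period $W=\prod_pp^{(p-1)J}$. If $x$ is uniform modulo $W$, then by the Chinese Remainder Theorem the vectors $d_0(x),\ldots,d_{J-1}(x)$ are independent and uniform. So $S_J$ has density $\delta^J$.

Let $w$ be regular, with exponents $j_p$ and level $j<J$. For each $p\in\cP$ we can write $w=p^{(p-1)j}w_p$ with $w_p$ an integer. Here $w_p\equiv1\pmod p$ if $j_p=j$, and $w_p\equiv0\pmod p$ if $j_p>j$. Hence, for every $x$,
$$d_j(x+w)-d_j(x)=(w_p\bmod p)_{p\in\cP}$$
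is a nonzero vector in $\{0,1\}^{\cP}$. By Lemma \ref{residues}, $x$ and $x+w$ cannot both lie in $S_J$.
\end{proof}

\section{Recovering the auxiliary polynomial and end of the proof}\label{end}

By Proposition \ref{poly}(iii), $h$ takes every value modulo the period $W$ of $S_J$. So Lemma \ref{digits} says nothing directly about differences $h(n)$. We apply it instead to the quotient in a division with remainder. The quadratic term of \eqref{hdef} will be absorbed by the remainder, at the cost of the term $2/a$ below.

\begin{prop}\label{lower}
Let $h$, $a$ and $k$ be as in Proposition \ref{poly}. Then for all $N\geq1$,
$$D(h,N)\gg_hN^{1-\gamma/k},\qquad\text{where}\quad\gamma=\frac2a+\frac{\log(1/\delta)}{\log M}.$$
\end{prop}

\begin{proof}
Put $X=N^{1/k}$. Since $h(n)\geq n^k$, only the values $h(n)$ with $1\leq n\leq X$ can be differences of elements of $[N]$. For these $n$,
\begin{equation}\label{small}
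0<\ell(n)(1+2n)\leq6MX^2.
\end{equation}
Let $J\geq0$ be the least integer with $M^J\geq X$, and let $q$ be the least power of $2$ with $q^a\geq12MX^2$. Then
\begin{equation}\label{costs}
\delta^J\geq\delta X^{-\log(1/\delta)/\log M}\qquad\text{and}\qquad q\leq2(12MX^2)^{1/a}.
\end{equation}
Set $Q=tq^a$, and define
$$B=\{Qy+r:\ y,r\in\Z,\ \ q^ay\in S_J,\ \ q\mid r,\ \ 0\leq r<Q/2\}.$$
Since $S_J$ has an odd period, the admissible $y$ form a periodic set of density $\delta^J$. Since $t$ is even, $Q/2$ is a multiple of $q$, so there are $Q/2q$ admissible $r$. Thus $B$ is periodic with density $\delta^J/2q$.

We claim that $h(n)\in B-B$ for at most one integer $n$ with $1\leq n\leq X$. Suppose that $n$ is in this range and that
$$h(n)=(Qy+r)-(Qy'+r'),$$
with $(y,r)$ and $(y',r')$ as in the definition of $B$. The right side is divisible by $q$. By Proposition \ref{poly}(iv), so is $\ell(n)$. Hence $w=\ell(n)^ag(n)$ is divisible by $q^a$, and \eqref{hdef} gives
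$$Q\left(y-y'-\frac w{q^a}\right)=\ell(n)(1+2n)-(r-r').$$
The left side is a multiple of $Q$. The right side has absolute value less than $Q$, because $|r-r'|<Q/2$ and the quantity in \eqref{small} is at most $q^a/2\leq Q/2$. So both sides vanish, and
$$w=q^ay-q^ay'\in S_J-S_J.$$
By Proposition \ref{regular}, $w$ is regular, so by Lemma \ref{digits} its level is at least $J$. By Proposition \ref{regular} again, this places $n$ in one fixed residue class modulo $M^J$. As $M^J\geq X$, the claim follows.

By \eqref{average}, some translate of $B$ meets $[N]$ in a set $A_0$ with $|A_0|\geq\delta^JN/2q$. If there is no exceptional $n$ in the claim, then $A_0$ is $h$-free. If there is one, say $n_0$, split $A_0$ in two according to the parity of $\lfloor x/h(n_0)\rfloor$. Adding $h(n_0)$ changes this parity, so both parts are $h$-free. In either case, \eqref{costs} gives
$$D(h,N)\geq\frac{\delta^JN}{4q}\gg_hNX^{-\gamma}=N^{1-\gamma/k}.$$
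\end{proof}

It remains to divide the degree $k$ between $a$ and the primes in $\cP$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be the largest prime such that
$$\sum_{2<p\leq P}(p-1)\leq k-k^{2/3}.$$
Let $\cP$ be the set of odd primes up to $P$, and set $a=k-\sum_{p\in\cP}(p-1)\geq k^{2/3}$. By the prime number theorem, $\sum_{p\leq y}(p-1)\sim y^2/(2\log y)$ and $\sum_{p\leq y}\log p\sim y$. It follows that
$$\log M\sim P\sim\sqrt{k\log k}.$$
In particular $P\geq\sqrt k$ for large $k$. So Proposition \ref{poly} gives an intersective polynomial $h$ of degree $k$ with the two additional properties in the statement.

We have $K+1\leq P$. Lemma \ref{residues} and Mertens' theorem therefore give $1/\delta\ll P\log P$, so that
$$\log(1/\delta)\leq\left(\frac12+o(1)\right)\log k.$$
The exponent in Proposition \ref{lower} thus satisfies
$$\gamma\leq\frac2{k^{2/3}}+\left(\frac12+o(1)\right)\frac{\log k}{\sqrt{k\log k}}=\left(\frac12+o(1)\right)\sqrt{\frac{\log k}k}.$$
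Dividing by $k$ completes the proof.
\end{proof}

\begin{remark}
The polynomial \eqref{hdef} has no integer root. The construction depends on this, because it sends $n$ towards a different point at each prime. We do not know whether there is an $\eta>0$ such that $c(h)\leq k^{-1-\eta}$ for polynomials $h$ with $h(0)=0$ and of arbitrarily large degree $k$.
\end{remark}

\end{document}
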